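\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem,hyperref}
\usepackage[margin=2.5cm]{geometry}
\setenumerate[0]{label=(\alph*)}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{question}[subsubsection]{Question}
\newtheorem{proposition}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}
\newcommand{\gzipmu}{\mathop{\text{$G$-{\tt Zip}}}\nolimits^{\mu}}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ls}{\mathscr L}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\PP}{\mathbf P}
\newcommand{\Aone}{\mathbf A^1}
\newcommand{\gm}{\mathbf G_{\mathrm m}}
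\newcommand{\fp}{\mathbf F_p}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}

\title[Split $G$-Zips]{Split $G$-Zips:\\ Degeneration, effective cycles and automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldring and Koskivirta asked how much of the geometry of a scheme $X$ is controlled by a morphism $X\to\gzipmu$. We prove that every complete family of $G$-Zips degenerates, after a finite cover, to a family whose Hodge filtration is split. The limit has a period map to one projective variety, which depends only on $(G,\mu)$. The theorem holds for all primes $p$ when $\mu$ is quasi-constant, for all $\mu$ when $p$ is at least the Coxeter number, and for all $F$-zips of weight less than $p$. As applications, we show that this one variety determines the possible Chern numbers of complete families, up to scaling, in every dimension. It also gives optimal universal bounds for the weights of mod $p$ automorphic forms and for the growth of the coherent cohomology of automorphic bundles in every degree.
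\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The stack $\gzipmu$ of Pink-Wedhorn-Ziegler \cite{PWZ1,PWZ2} receives period maps in characteristic $p$. Such maps arise from the de Rham cohomology of families of varieties \cite{MW} and from Shimura varieties of Hodge type \cite{Zhang}. In \cite[\S5.3]{GK3}, Goldring and Koskivirta compare $\gzipmu$ with its complex counterparts, the Griffiths-Schmid manifolds. They ask for global objects lying over $\gzipmu$ when $\mu$ is not minuscule. Following \cite{GK2}, they also ask to what extent a morphism $X\to\gzipmu$ controls the geometry of $X$. They propose quasi-constant cocharacters as the test case for their program.

This paper treats the second question for the numerical geometry of automorphic bundles on proper schemes. The stack $\gzipmu$ has finitely many points and is not separated, so the image of a complete family in it has no degree. We show that the family can nevertheless be moved into a proper stack of the same dimension as the flag variety, without changing its Chern numbers. The result covers every quasi-constant $\mu$, with no restriction on $p$.

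\subsection{Split $G$-Zips}\label{sec-intro-split}
Let $k$ be an algebraic closure of $\fp$. Fix a connected, reductive $\fp$-group $G$ and a non-central cocharacter $\mu$ of $G_k$. We work over $k$ and write $\varphi:G\to G$ for the Frobenius isogeny. Let $L$ be the centralizer of $\mu$. Let $U$ (resp. $U^-$) be the unipotent subgroup on whose Lie algebra $\mu$ has positive (resp. negative) weights. Put
\[
P=LU,\qquad V=\varphi(U^-),\qquad \Omega=G/V,\qquad d=\dim U .
\]
Write $\bar a\in L$ for the Levi component of $a\in P$. Then $P$ acts on $\Omega$ by
\begin{equation}\label{eq-action}
a\cdot gV=a\,g\,\varphi(\bar a)^{-1}V ,
\end{equation}
and $\Xc:=\gzipmu$ is the quotient stack $[P\backslash\Omega]$ (\S\ref{sec-strata}). Thus a $G$-Zip over a scheme has an underlying $P$-torsor, its Hodge filtration. We call the induced $L$-torsor the \underline{Hodge torsor}. The vector bundles associated to it are the automorphic bundles.

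\begin{definition}
A \underline{split $G$-Zip} is a $G$-Zip together with a reduction of its $P$-torsor to $L$. The stack of split $G$-Zips is $\Yc:=[L\backslash\Omega]$.
\end{definition}

The conjugate filtration is not required to split. The forgetful map $\Yc\to\Xc$ is smooth and surjective, with fibers $P/L\cong U$.

Let $T\subset L$ be a maximal torus, with roots $\Phi$ and Weyl group $W$. After conjugating $\mu$, we assume that $T$ is defined over $\fp$. The next definition is the version for cocharacters of a condition introduced in \cite{GK1}.

\begin{definition}\label{def-close}
The cocharacter $\mu$ is \underline{orbitally $p$-close} if
\[
|\langle\beta,\mu\rangle|\le(p-1)\,|\langle\alpha,\mu\rangle|
\]
whenever $\alpha,\beta\in\Phi$ are conjugate under $W\rtimes\mathrm{Gal}(k/\fp)$ and $\langle\alpha,\mu\rangle\neq0$.
\end{definition}

\begin{rmk}\label{rmk-range}
The stacks $\Xc$ and $\Yc$ depend only on $P$ and $L$, so $\mu$ may be replaced by any cocharacter defining the same groups. The condition can therefore be met in each of the following cases.
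\begin{enumerate}
\item The cocharacter $\mu$ is quasi-constant in the sense of \cite{GK3}, for instance minuscule, and $p$ is arbitrary.
\item The prime $p$ is at least the Coxeter number of every simple factor of $G_k$, and $P$ is arbitrary. Take $\mu$ to have the same value on all the simple roots in $U$.
\item One has $G=GL(r)$ and at most $p$ Hodge numbers are nonzero. Renumber the jumps of the Hodge filtration consecutively.
\end{enumerate}
\end{rmk}

\subsection{Degeneration}
We first record the geometry of $\Yc$.

\begin{proposition}\label{prop-proper}
\begin{enumerate}
\item\label{item-proper} The stack $\Yc$ is smooth and proper of dimension $d$, with finite diagonal.
\item\label{item-projective} If $\mu$ is orbitally $p$-close, then the coarse moduli space $Y$ of $\Yc$ is a projective variety.
\end{enumerate}
\end{proposition}

For $t\in\gm$ and $x\in\Omega$, write $\mu(t)x$ for the ordinary left translate of $x$. The maps $x\mapsto\mu(t)x$ and $a\mapsto\mu(t)a\mu(t)^{-1}$ are compatible with \eqref{eq-action}. They define an automorphism $\epsilon_t$ of $\Xc$, which rescales the extension classes in the Hodge filtration and leaves the Hodge torsor unchanged. Our main result constructs a limit of $\epsilon_t$ as $t\to0$.

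\begin{theorem}\label{th-main}
Suppose $\mu$ is orbitally $p$-close. There exist an integer $N\ge1$, a normal, integral algebraic stack $\Dc$ and morphisms
\[
\Xc\times\Aone\xleftarrow{\ \pi\ }\Dc\xrightarrow{\ q\ }\Xc
\]
with the following properties.
\begin{enumerate}
\item\label{item-main-proper} The morphism $\pi$ is proper, with finite diagonal, and is an isomorphism over $\Xc\times\gm$.
\item\label{item-main-generic} On the fiber over $t\in\gm$, the morphism $q$ is $\epsilon_{t^N}$. The Hodge torsors pulled back by $\pi$ and by $q$ are isomorphic over $\Xc\times\gm$.
\item\label{item-main-special} On the fiber over $0\in\Aone$, the morphism $q$ factors through $\Yc$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor-family}
Suppose $\mu$ is orbitally $p$-close. Let $Z$ be a proper, integral scheme with a morphism $Z\to\Xc$. Then there is an integral scheme $\Zc$, proper and flat over $\Aone$, with a morphism $\Zc\to\Xc$ such that:
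\begin{enumerate}
\item over $\gm$, the scheme $\Zc$ is a finite cover of $Z\times\gm$ and its Hodge torsor is pulled back from $Z$;
\item the restriction of $\Zc\to\Xc$ to the special fiber $\Zc_0$ factors through $\Yc$.
\end{enumerate}
\end{corollary}

No smoothness or surjectivity is required of $Z\to\Xc$. A finite cover alone does not suffice to split the Hodge filtration (\S\ref{sec-nonsplit}).

\emph{For the rest of the introduction, $\mu$ is orbitally $p$-close.}

\subsection{Applications I: Effective cycles}
Let $B_L\subset L$ be a Borel subgroup containing $T$. Put $B=B_LU$ and $n=\dim G/B$. The stack $\Xc_B:=[B\backslash\Omega]$ is the stack of zip flags of \cite{GK1}. The flag space of a scheme $X$ over $\Xc$ is $\Fl(X):=X\times_{\Xc}\Xc_B$. Put $\Yc_B:=[B_L\backslash\Omega]$. Its coarse moduli space $Y_B$ is a projective variety of dimension $n$.

Every $\lambda\in X^*(T)$ gives a line bundle $\Ls(\lambda)$ on $\Xc_B$. Let $S_m=\Sym^mX^*(T)_{\QQ}$ and let $W_L$ be the Weyl group of $L$. The Chern numbers of a proper, $m$-dimensional scheme $Z$ over $\Xc_B$ (resp. over $\Xc$) form a linear functional $[Z]$ on $S_m$ (resp. on $S_m^{W_L}$). If $\mathcal S$ is one of $\Xc,\Yc,\Xc_B,\Yc_B$, let $\Eff_m(\mathcal S)$ be the $\QQ_{\ge0}$-span of the classes $[Z]$ of all proper, integral, $m$-dimensional schemes over $\mathcal S$.

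\begin{theorem}\label{th-cycles}
For every $m\ge0$, one has
\[
\Eff_m(\Xc)=\Eff_m(\Yc)\qquad\text{and}\qquad\Eff_m(\Xc_B)=\Eff_m(\Yc_B).
\]
\end{theorem}

Fix a finite, surjective morphism $Y'\to\Yc$ from a projective variety. The cone $\Eff_m(\Yc)$ is spanned by the subvarieties of $Y'$. So a linear inequality between Chern numbers of automorphic bundles holds on all complete families of $G$-Zips if and only if it holds on the subvarieties of $Y'$. In particular:

\begin{corollary}\label{cor-geometric}
Let $f:A\to Z$ be a smooth, proper morphism, with $Z$ proper and integral. Suppose the sheaves $R^jf_*\Omega^i_{A/Z}$ are locally free and the Hodge-de Rham spectral sequence degenerates. Let $w<p$, and suppose at least two Hodge numbers of weight $w$ are nonzero. Then the Chern numbers of the bundles $R^{w-i}f_*\Omega^i_{A/Z}$ are those of an effective $\QQ$-cycle on a projective variety $Y'$. The variety $Y'$ and its Hodge bundles depend only on $p$ and the Hodge numbers.
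\end{corollary}

\subsection{Applications II: Automorphic forms and higher cohomology}
Let $X$ be an integral scheme or stack over $\Xc$. Its \underline{weight cone} $C(X)$ is the set of $\lambda\in X^*(T)_{\QQ}$ such that $H^0(\Fl(X),\Ls(m\lambda))\neq0$ for some $m\ge1$. Say that a projective, integral scheme $X$ over $\Xc$ is \underline{non-degenerate} if $\dim X\ge d$ and
\[
\bigl(\Ls(\chi)^d\cdot H^{\dim X-d}\bigr)\neq0
\]
for some $\chi\in X^*(L)$ and some ample $H$. This holds if $X\to\Xc$ is flat and surjective (Lemma~\ref{lem-nondeg}). It holds for $Y'$. It also holds for the components of the projective toroidal compactifications of Hodge-type Shimura varieties mod $p$, with the morphism to $\Xc$ constructed in \cite{GK1}, because their Hodge line bundle is nef and big.

\begin{theorem}\label{th-weights}
Every non-degenerate $X$ satisfies $C(X)\subset C(\Yc)$, and equality holds for $X=Y'$. The cone $C(\Yc)$ is spanned by the weights of the $B_L$-eigenfunctions in $k[G/V]$, and it is rational polyhedral.
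\end{theorem}

\begin{rmk}
The cone conjecture of \cite{GK2} predicts $C(X)=C(\Xc)$ under suitable hypotheses on $X$. Th.~\ref{th-weights} identifies the smallest cone which contains $C(X)$ for all non-degenerate $X$. The inclusion $C(X)\subset C(\Xc)$ holds for all such $X$ if and only if $C(\Yc)=C(\Xc)$. This last equality is a statement about the ring $k[G]$.
\end{rmk}

Let $Z$ be a proper, integral scheme of dimension $n$ over $\Xc_B$, such as the flag space of a compactified Shimura variety. There is a unique rational number $\deg Z$ such that $[Z]=(\deg Z)\,[Y_B]$ (\S\ref{sec-degree}).

\begin{theorem}\label{th-cohomology}
Suppose $\lambda\in X^*(T)$ is divisible enough that $\Ls(\lambda)$ descends to $Y_B$. Then, for every $i\ge0$,
\[
h^i\bigl(Z,\Ls(m\lambda)\bigr)\ \le\ (\deg Z)\cdot h^i\bigl(Y_B,\Ls(m\lambda)\bigr)+O(m^{n-1})\qquad(m\to\infty).
\]
Equality holds, up to $O(m^{n-1})$, for $Z=\Fl(Y')$.
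\end{theorem}

There is no positivity or regularity assumption on $\lambda$. In \S\ref{sec-hilbert}, we deduce a mod $p$ asymptotic analogue of the Griffiths-Schmid vanishing theorem for groups of Hilbert type.

\subsection{Earlier work}
The closest earlier results concern line bundles. They include the Hasse invariants of \cite{GK1,GK3}, the cases of the cone conjecture proved in \cite{GK2,Kos}, and Goldring's nefness theorem for the Griffiths bundle \cite{Gol}. The effectivity of particular tautological classes in higher codimension is studied in \cite{WZ,CG}. The proportionality of top Chern numbers (Lemma~\ref{lem-prop}) is due to Brokemper \cite{Bro} and Wedhorn-Ziegler \cite{WZ}. We use the Hasse invariants of \cite{GK1} for Prop.~\ref{prop-proper}\ref{item-projective} and Lemma~\ref{lem-nondeg}. The proof of Th.~\ref{th-main} does not use them.

That proof combines two known ideas. The first is to degenerate by a cocharacter, as in the Rees construction and in Brion's degeneration of the diagonal of a flag variety \cite{Bri}. The second is that Frobenius multiplies distances between lattices by $p$, which is basic to the theory of $\varphi$-modules \cite{PR}. The Rees construction alone does not produce a $G$-Zip at $t=0$. To repair it, one has to modify the Hodge torsor along the special fiber, and this modification works against the splitting of the Hodge filtration. The main point is that, for orbitally $p$-close $\mu$, the modification is too small to undo the splitting (Lemma~\ref{lem-polytope}).

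\subsection{Outline}
\S\ref{sec-notation} collects notation and the results that we quote. Prop.~\ref{prop-proper}, Th.~\ref{th-main} and Cor.~\ref{cor-family} are proved in \S\ref{sec-degeneration}. The applications are deduced in \S\ref{sec-numerical}. Examples, the comparison with Griffiths-Schmid manifolds and the questions which remain open are in \S\ref{sec-further}.

\section{Notation and structure theory}\label{sec-notation}

\subsection{The stack of $G$-Zips}

\subsubsection{Root data}
Define an automorphism $\sigma$ of $X_*(T)$ by $\varphi\circ\delta=p\,\sigma\delta$. It has finite order, preserves the root datum and generates the Galois action. Fix a Euclidean norm $|\cdot|$ on $X_*(T)_{\RR}$ which is invariant under $W$ and $\sigma$. Put $M=\varphi(L)$ and $Q=MV$. Then $Q$ is a parabolic subgroup with unipotent radical $V$, and $T\subset M$. The sections of $\Ls(\lambda)$ are the functions on $\Omega$ which satisfy $f(b\cdot x)=\lambda(b)f(x)$.

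\subsubsection{Strata}\label{sec-strata}
By \cite{PWZ2}, one has $\gzipmu=[E\backslash G]$, where $E=\{(a,b)\in P\times Q\mid\varphi(\bar a)=\bar b\}$ acts by $g\mapsto agb^{-1}$. Dividing by the kernel $V$ of $E\to P$ gives the presentation of \S\ref{sec-intro-split}. Some authors replace $\mu$ by $\mu^{-1}$; this does not affect Def.~\ref{def-close}. There are finitely many $P$-orbits in $\Omega$. Exactly one of them is closed, and it has codimension $d$ \cite{PWZ1}. The corresponding substacks of $\Xc$ are the strata. Strata and their closures are given the reduced structure.

\subsubsection{Hasse invariants}\label{sec-hasse}
Suppose $\chi\in X^*(L)$ satisfies $\langle\chi,\alpha^\vee\rangle>0$ for all roots $\alpha$ of $U$. Suppose also that $\chi$ is orbitally $p$-close, meaning that it satisfies Def.~\ref{def-close} with coroots in place of roots. By \cite[Th.~3.2.3]{GK1}, as recalled in \cite[\S5.1]{GK3}, one of the two line bundles $\omega=\Ls(\pm\chi)$ on $\Xc$ has the following property:
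\begin{enumerate}
\item[(H)] On the closure of every stratum, some positive power of $\omega$ has a section whose non-vanishing locus is exactly that stratum.
\end{enumerate}
When $\mu$ is orbitally $p$-close, this applies to $\chi=\sum_{\alpha\in\Phi}\langle\alpha,\mu\rangle\alpha$. Indeed, the $W$-invariance of the form $\sum_\alpha\langle\alpha,\cdot\rangle\langle\alpha,\cdot\rangle$ gives
\[
\langle\chi,\beta^\vee\rangle=c_\beta\langle\beta,\mu\rangle,\qquad c_\beta=\tfrac12\sum_{\alpha\in\Phi}\langle\alpha,\beta^\vee\rangle^2>0,
\]
and $c_\beta$ is constant on Weyl-Galois orbits. We fix the resulting line bundle $\omega$.

\subsection{Intersection numbers}

\subsubsection{Stacks with finite diagonal}\label{sec-stacks}
Let $\mathcal S$ be a stack of finite type over $k$ with finite diagonal. It admits a finite, surjective morphism from a scheme \cite[Th.~2.7]{EHKV}. It has a coarse moduli space, which is proper if $\mathcal S$ is \cite{KM}. \'Etale locally on the coarse space, $\mathcal S$ has a finite flat cover by a scheme. Taking norms along such covers shows that some power of every line bundle descends to the coarse space. We shall also use the Nakai-Moishezon criterion for proper algebraic spaces \cite[Th.~3.11]{Kol}.

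\subsubsection{Characteristic classes}
Put $S=\bigoplus_m S_m$. With rational coefficients, the rings of characteristic classes of torsors under $B$, $P$ and $G$ are $S$, $S^{W_L}$ and $S^W$ respectively \cite{EG}. The classes of a torsor under a parabolic subgroup depend only on the induced torsor under its Levi quotient. The coinvariant algebra $\bar S=S/(S^W_{>0})$ is the rational Chow ring of $G/B$. So $\bar S_n$ is one-dimensional and the pairings $\bar S_j\times\bar S_{n-j}\to\bar S_n$ are perfect.

\begin{lemma}[\cite{Bro,WZ}]\label{lem-prop}
For every proper scheme $Z$ over $\Xc_B$, the functional $[Z]$ factors through $\bar S$.
\end{lemma}

\begin{proof}
The $P$-torsor and the $Q$-torsor of a $G$-Zip induce the same $G$-torsor. The $M$-torsor induced by the second is the image of the Hodge torsor under $\varphi$. Hence $f$ and $\varphi^*f$ define the same class on $Z$ for all $f\in S_j^W$. The eigenvalues of $\varphi^*$ on $S^W_j$ have absolute value $p^j$, so $1-\varphi^*$ is invertible for $j>0$.
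\end{proof}

\section{Properness and degeneration}\label{sec-degeneration}

In \S\ref{sec-polytope}, we bound the elements of $L$ which can carry a rescaled integral point of $\Omega$ to an integral point. Without rescaling, the bound shows that $\Yc$ is separated (\S\ref{sec-properness}). With rescaling, it yields Th.~\ref{th-main} (\S\ref{sec-construction}). Projectivity is proved in \S\ref{sec-projectivity}.

\subsection{The basic estimate}\label{sec-polytope}
Write $\conv(W\nu)$ for the convex hull of the Weyl group orbit of $\nu$. Define
\begin{equation}\label{eq-Pi}
\Pi=\bigl\{\delta\in X_*(T)_{\RR}\ \big|\ p\,\sigma\delta\in\conv\bigl(W(\delta+\mu)\bigr)\bigr\}.
\end{equation}
This set is closed, and its elements satisfy $p|\delta|\le|\delta|+|\mu|$. So it is compact.

\begin{lemma}\label{lem-valuative}
Let $R\supset k$ be a complete discrete valuation ring with uniformizer $\varpi$ and fraction field $K$. Let $t\in R$ be nonzero, of valuation $e$. Suppose $x\in\Omega(R)$ and $\ell\in L(K)$ satisfy $\ell\cdot\mu(t)x\in\Omega(R)$. Write
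\[
\ell=\ell_1\,\delta(\varpi)\,\ell_2,\qquad \ell_1,\ell_2\in L(R),\quad\delta\in X_*(T)
\]
according to the Cartan decomposition. If $e=0$, then $\delta=0$. If $e>0$, then $\delta\in e\Pi$.
\end{lemma}

\begin{proof}
Left translation by $\mu(t)$ commutes with the action of $L$, and $L(R)$ preserves $\Omega(R)$. So we may assume $\ell=\delta(\varpi)$. Put $\nu=\delta+e\mu$ and $\eta=p\,\sigma\delta$. Points of $\Omega(R)$ lift to $G(R)$, and $T$ normalizes $V$. The hypothesis therefore gives an equation
\begin{equation}\label{eq-cartan-iwasawa}
\nu(\varpi)\,g=g'\,\eta(\varpi)\,v,\qquad g,g'\in G(R),\quad v\in V(K).
\end{equation}
Let $\chi\in X^*(T)$. Consider the irreducible representation of $G$ with extremal weight $\chi$, in a basis of weight vectors. The least valuation of an entry of a matrix is unchanged under multiplication by $G(R)$ on either side. For $\nu(\varpi)$, it equals $\min_{w\in W}\langle\chi,w\nu\rangle$. The matrix of $\eta(\varpi)v$ is triangular for a suitable order on the basis, and $\varpi^{\langle\chi,\eta\rangle}$ is one of its diagonal entries. Thus \eqref{eq-cartan-iwasawa} gives
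\[
\langle\chi,\eta\rangle\ge\min_{w\in W}\langle\chi,w\nu\rangle .
\]
Since $\chi$ is arbitrary, $\eta\in\conv(W\nu)$. If $e>0$, this says that $\delta/e\in\Pi$. If $e=0$, it gives $p|\delta|\le|\delta|$, so $\delta=0$.
\end{proof}

\begin{lemma}\label{lem-polytope}
Suppose $\mu$ is orbitally $p$-close. Then $\langle\alpha,\delta+\mu\rangle>0$ for every $\delta\in\Pi$ and every root $\alpha$ of $U$.
\end{lemma}

\begin{proof}
Let $O$ be the Weyl-Galois orbit of $\alpha$; note that $O=-O$. For $\xi\in X_*(T)_{\RR}$, put
\[
\|\xi\|=\max_{\beta\in O}\langle\beta,\xi\rangle,\qquad O(\xi)=\{\beta\in O\mid\langle\beta,\xi\rangle=\|\xi\|\}.
\]
The seminorm $\|\xi\|$ and the cardinality of $O(\xi)$ are invariant under $W$ and $\sigma$. Put $\nu=\delta+\mu$ and $\eta=p\,\sigma\delta$. Since $\eta\in\conv(W\nu)$, one has
\begin{equation}\label{eq-chain-one}
p\|\delta\|=\|\eta\|\le\|\nu\|\le\|\delta\|+\|\mu\|.
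\end{equation}
Combining this with Def.~\ref{def-close} gives
\begin{equation}\label{eq-chain-two}
\langle-\alpha,\delta\rangle\le\|\delta\|\le\frac{\|\mu\|}{p-1}\le\langle\alpha,\mu\rangle .
\end{equation}
Hence $\langle\alpha,\nu\rangle\ge0$.

Suppose $\langle\alpha,\nu\rangle=0$. Then equality holds throughout \eqref{eq-chain-two}, and therefore throughout \eqref{eq-chain-one}. In particular $-\alpha\in O(\delta)$. The equality $\|\nu\|=\|\delta\|+\|\mu\|$ implies
\[
O(\nu)\subset O(\delta)\cap O(\mu).
\]
Write $\eta$ as a convex combination of the $w\nu$, and choose $w$ which occurs with a positive coefficient. The equality $\|\eta\|=\|\nu\|$ implies $O(\eta)\subset O(w\nu)$. So
\[
\#O(\delta)=\#O(\eta)\le\#O(w\nu)=\#O(\nu).
\]
It follows that $O(\delta)=O(\nu)\subset O(\mu)$. Thus $-\alpha\in O(\mu)$, which is impossible because $\langle-\alpha,\mu\rangle<0$.
\end{proof}

\begin{rmk}
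The counting argument is needed only when equality occurs in Def.~\ref{def-close}. This includes minuscule $\mu$ at $p=2$, and $F$-zips with exactly $p$ nonzero Hodge numbers.
\end{rmk}

\subsection{Properness}\label{sec-properness}

\begin{proof}[Proof of \textnormal{Prop.~\ref{prop-proper}\ref{item-proper}}]
The stack $\Yc$ is smooth of dimension $\dim G-\dim V-\dim L=d$. The morphism
\begin{equation}\label{eq-diagonal}
L\times\Omega\to\Omega\times\Omega,\qquad(\ell,x)\mapsto(x,\ell\cdot x)
\end{equation}
is affine, because $L$ is affine and $\Omega$ is separated. By Lemma~\ref{lem-valuative} with $t=1$, it satisfies the valuative criterion of properness. So it is finite, and $\Yc$ has finite diagonal.

It remains to show that $\Yc$ is universally closed. Let $R\supset k$ be a discrete valuation ring with fraction field $K$, and let $x\in\Omega(\bar K)$. By the valuative criterion \cite[\S7]{LMB}, it suffices to find a field $K'\supset\bar K$, a valuation ring $R'$ of $K'$ dominating $R$, and $\ell\in L(K')$ with $\ell\cdot x\in\Omega(R')$.

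Extend the valuation of $K$ to a real valuation $\mathrm{val}$ on $\bar K$, with valuation ring $\bar R$. Choose a closed embedding $G\subset GL(r)$ over $\fp$. For $g\in G(\bar K)$, let $-s(g)$ be the least valuation of an entry of $g$ or of $g^{-1}$. The function $s$ is non-negative and bi-invariant under $GL(r,\bar R)$, and $s(\varphi(g))=p\,s(g)$. For $m\in M(\bar K)$ and $v\in V(\bar K)$, one has $s(m)\le s(mv)$. Indeed, in a $k$-basis which diagonalizes $\varphi\circ\mu$, the matrix $mv$ is block triangular with diagonal part $m$.

Let $g\in G(\bar K)$. Since $G/Q$ is proper, we may write $g=g_0mv$ with $g_0\in G(\bar R)$, $m\in M(\bar K)$ and $v\in V(\bar K)$. Choose $\ell\in L(\bar K)$ with $\varphi(\ell)=m$. Then
\[
\ell\cdot gV=\ell g_0V,\qquad s(\ell g_0)=s(m)/p\le s(g)/p .
\]
Iterating this step, we obtain $\ell_j\in L(\bar K)$ and $g_j\in G(\bar K)$, for $j\ge1$, with $\ell_j\cdot x=g_jV$ and $s(g_j)\to0$.

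Let $K'$ be the ultrapower of $\bar K$ with respect to a non-principal ultrafilter on the indices $j$. Let $R'\subset K'$ be the set of classes of sequences $(a_j)$ for which the limit of $\mathrm{val}(a_j)$ along the ultrafilter lies in $[0,\infty]$. Then $R'$ is a valuation ring of $K'$ and $R'\cap K=R$. The sequence $(\ell_j)$ defines $\ell\in L(K')$, and the sequence $(g_j)$ defines $g\in G(R')$. One has $\ell\cdot x=gV\in\Omega(R')$, as required.
\end{proof}

\subsection{Construction of the degeneration}\label{sec-construction}

\begin{proof}[Proof of \textnormal{Th.~\ref{th-main}}]
Replacing $\mu$ by $N\mu$ replaces $\Pi$ by $N\Pi$ and $\epsilon_t$ by $\epsilon_{t^N}$. By Lemma~\ref{lem-polytope} and the compactness of $\Pi$, we may thus assume that
\begin{equation}\label{eq-normalized}
\langle\alpha,\delta+\mu\rangle\ge1\qquad\text{for all $\delta\in\Pi$ and all roots $\alpha$ of $U$.}
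\end{equation}
We prove the theorem with $N=1$ under this assumption.

\emph{Step 1: The variety $D$.} Put $D^\circ=L\times\Omega\times\gm$, with coordinates $(\ell,x,t)$. Define $y:D^\circ\to\Omega$ by $y=\ell\cdot\mu(t)x$. Since \eqref{eq-diagonal} is finite, so is
\[
(x,t,y):D^\circ\to\Omega\times\gm\times\Omega .
\]
Take the closure of its image in $\Omega\times\Aone\times\Omega$, and let $D$ be the normalization of this closure in the function field of $D^\circ$. Then $D$ is a normal variety, finite over $\Omega\times\Aone\times\Omega$, and $D^\circ$ is its open subset $t\neq0$. The maps $x,t,y$ are defined on all of $D$, while $\ell$ is defined only on $D^\circ$.

\emph{Step 2: Conjugation on $U$.} Define
\[
\kappa:U\times D^\circ\to U,\qquad\kappa(u,(\ell,x,t))=\ell\mu(t)\,u\,\mu(t)^{-1}\ell^{-1}.
\]
We claim that $\kappa$ extends to $U\times D$, and that the extension is the constant map with value $1$ on the closed subscheme $t=0$.

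It is enough to show that, for every $f\in k[U]$, the element $(\kappa^*f-f(1))/t$ of $k[U]\otimes\Oc(D^\circ)$ lies in $k[U]\otimes\Oc(D)$. Since $D$ is normal, this can be checked in the completed local ring $R$ of $D$ at a generic point of the divisor $t=0$. Let $e>0$ be the valuation of $t$ in $R$. Both $x$ and $y$ are $R$-points of $\Omega$. Lemma~\ref{lem-valuative} therefore gives
\[
\ell\mu(t)=\ell_1\,\nu(\varpi)\,\ell_2,\qquad\ell_1,\ell_2\in L(R),\quad\nu\in e(\Pi+\mu).
\]
Conjugation by $\ell_1$ and by $\ell_2$ are automorphisms of the group scheme $U_R$. Conjugation by $\nu(\varpi)$ multiplies the coordinate on the root subgroup $U_\alpha$ by $\varpi^{\langle\alpha,\nu\rangle}$, which lies in $tR$ by \eqref{eq-normalized}. This proves the claim.

\emph{Step 3: The group action.} Let $H=P\times L$ act on $D^\circ$ by
\[
(a,m)(\ell,x,t)=(m\ell\bar a^{-1},\ a\cdot x,\ t).
\]
For $z=(\ell,x,t)$, put $b(z)=\ell\mu(t)\in L$. For $h=(a,m)$, put $\theta(h,z)=b(hz)\,a\,b(z)^{-1}\in P$. Then
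\begin{equation}\label{eq-cocycle}
\theta(h'h,z)=\theta(h',hz)\,\theta(h,z)\qquad\text{and}\qquad y(hz)=\theta(h,z)\cdot y(z).
\end{equation}
The first identity is immediate. The second follows from $\mu(t)(a\cdot x)=(\mu(t)a\mu(t)^{-1})\cdot\mu(t)x$. Writing $a=\bar au$ with $u\in U$, one finds
\begin{equation}\label{eq-theta}
\theta(h,z)=m\,\kappa(u,z).
\end{equation}
By Step 2, $\theta$ extends to a morphism $H\times D\to P$. So we have a morphism
\[
H\times D\to\Omega\times\Aone\times\Omega,\qquad(h,z)\mapsto\bigl(a\cdot x(z),\ t(z),\ \theta(h,z)\cdot y(z)\bigr).
\]
On the dense open subset $H\times D^\circ$, it lifts to $D$ by the action map. Since $H\times D$ is normal and $D$ is finite over the target, the lift extends to $H\times D$. The axioms for an action and the identities \eqref{eq-cocycle} hold on $D$ by density.

\emph{Step 4: The stack $\Dc$.} Put $\Dc=[H\backslash D]$. The map $(x,t)$ and the projection $H\to P$ define $\pi:\Dc\to\Xc\times\Aone$. By \eqref{eq-cocycle}, the pair $(y,\theta)$ is a morphism from the action groupoid of $H$ on $D$ to that of $P$ on $\Omega$. It defines $q:\Dc\to\Xc$.

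The base change of $\pi$ to $\Omega\times\Aone$ is $[L\backslash D]$, where $L$ is the second factor of $H$. This stack is finite over $\Omega\times\Aone\times\Yc$. By Prop.~\ref{prop-proper}\ref{item-proper}, $\pi$ is proper with finite diagonal.

Over $\gm$, we may use the second factor of $H$ to set $\ell=1$. The stabilizer of this slice is $\{(a,\bar a)\}\cong P$. Hence $\pi$ is an isomorphism over $\Xc\times\gm$, which completes the proof of \ref{item-main-proper}. On the slice, $y=\mu(t)x$ and $\theta=\mu(t)a\mu(t)^{-1}$. The Levi component of $\theta$ is $\bar a$. This proves \ref{item-main-generic}.

Over $t=0$, Step 2 and \eqref{eq-theta} give $\theta(h,z)=m\in L$. So $(y,\theta)$ takes values in the action groupoid of $L$ on $\Omega$. This proves \ref{item-main-special}.
\end{proof}

\begin{proof}[Proof of \textnormal{Cor.~\ref{cor-family}}]
Form $Z\times_{\Xc}\Dc$ using $\pi$. This stack is proper over $Z\times\Aone$, has finite diagonal and equals $Z\times\gm$ over $\gm$. Take the closure of $Z\times\gm$ in it. By \S\ref{sec-stacks}, the closure has a finite, surjective cover by an integral scheme $\Zc$. Then $\Zc$ is proper over $\Aone$, and it is flat because it is integral and dominates $\Aone$. Map $\Zc$ to $\Xc$ by $q$. The two assertions follow from parts \ref{item-main-generic} and \ref{item-main-special} of Th.~\ref{th-main}.
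\end{proof}

\begin{corollary}\label{cor-flags}
\textnormal{Cor.~\ref{cor-family}} remains true with $\Xc$ and $\Yc$ replaced by $\Xc_B$ and $\Yc_B$, and the Hodge torsor replaced by its reduction to $B_L$.
\end{corollary}

\begin{proof}
A lift from $\Xc$ to $\Xc_B$ is a reduction of the Hodge torsor to $B_L$. So a morphism $Z\to\Xc_B$ gives, by Th.~\ref{th-main}\ref{item-main-generic}, a section of the flag bundle $\Fl(\Zc)\to\Zc$ over $\gm$. Replace $\Zc$ by the closure of this section, and use that $\Yc_B=\Yc\times_{\Xc}\Xc_B$.
\end{proof}

\subsection{Projectivity}\label{sec-projectivity}

\begin{lemma}\label{lem-no-curves}
Let $C$ be a proper, integral curve. If $C\to\Yc$ has image in the preimage of a single stratum of $\Xc$, then its image is a point.
\end{lemma}

\begin{proof}
We may replace $C$ by any smooth finite cover. Let $x\in\Omega(k)$ represent the stratum and let $P_x$ be its scheme-theoretic stabilizer. The morphism $C\to\Xc$ is given by a $P_x$-torsor. After a finite cover, this torsor reduces to $J=(P_x)^\circ_{\mathrm{red}}$.

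Every torus of $P$ is conjugate into $L$, and $L$ acts on $\Omega$ with finite stabilizers. So $J$ contains no nontrivial torus. Hence $J$ is unipotent, and is an iterated extension of additive groups. Every class in $H^1(C,\Oc_C)$ is killed by a finite cover: pull back multiplication by $p$ on the Jacobian. After further finite covers, the $J$-torsor is therefore trivial, and $C\to\Xc$ is the constant morphism $x$. Its lift to $\Yc$ is then a morphism from $C$ to the affine variety $P/L$, so it is constant.
\end{proof}

\begin{proof}[Proof of \textnormal{Prop.~\ref{prop-proper}\ref{item-projective}}]
Let $Y'\to\Yc$ be a finite, surjective morphism from an integral scheme. Let $\omega$ be as in \S\ref{sec-hasse}. Let $Z\subset Y'$ be integral and closed, of dimension $m\ge1$. Apply (H) to the stratum containing the image of the generic point of $Z$. This gives a nonzero section of a power of $\omega$ on $Z$. If the section had no zeros, $Z$ would lie over a single stratum. Every curve in $Z$ would then be contracted by the finite morphism $Y'\to\Yc$, by Lemma~\ref{lem-no-curves}. So the divisor of the section is effective and nonzero. By induction on $m$, one has $(\omega^m\cdot Z)>0$.

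By the Nakai-Moishezon criterion, $\omega$ is ample on $Y'$, and a power of $\omega$ descends to an ample line bundle on $Y$.
\end{proof}

\section{Cycles, weights and cohomology}\label{sec-numerical}
Throughout \S\ref{sec-numerical}, the cocharacter $\mu$ is orbitally $p$-close.

\subsection{Effective cycles}

\begin{proof}[Proof of \textnormal{Th.~\ref{th-cycles}}]
A scheme over $\Yc$ is a scheme over $\Xc$, so $\Eff_m(\Yc)\subset\Eff_m(\Xc)$. Conversely, let $Z$ be proper and integral of dimension $m$ over $\Xc$. Take $\Zc$ as in Cor.~\ref{cor-family}. Its generic fiber $\Zc_\eta$ is a finite cover of $Z_{k(t)}$, say of degree $e$. Chern numbers are constant in proper, flat families \cite[\S10.2]{Ful}. Hence
\begin{equation}\label{eq-specialization}
e\,[Z]=[\Zc_\eta]=[\Zc_0]=\sum_jm_j[Z_j],
\end{equation}
where the $Z_j$ are the irreducible components of $\Zc_0$ and the $m_j>0$ are their multiplicities. Each $Z_j$ maps to $\Yc$, so $[Z]\in\Eff_m(\Yc)$. The same argument applies to $\Xc_B$, by Cor.~\ref{cor-flags}.
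\end{proof}

\begin{proof}[Proof of \textnormal{Cor.~\ref{cor-geometric}}]
By \cite{MW}, the bundle $H^w_{\mathrm{dR}}(A/Z)$ is an $F$-zip. It defines a morphism $Z\to\Xc$ for $G=GL(r)$, and the Hodge bundles are automorphic bundles. At most $w+1\le p$ Hodge numbers are nonzero. By Rmk.~\ref{rmk-range} and Th.~\ref{th-cycles}, one has $[Z]\in\Eff_m(\Yc)$, where $m=\dim Z$. Every proper, integral scheme over $\Yc$ has a finite cover which maps to $Y'$. By the projection formula, $\Eff_m(\Yc)$ is spanned by subvarieties of $Y'$.
\end{proof}

\subsection{The degree}\label{sec-degree}
Choose $\rho\in X^*(T)$ such that $\Ls(\rho)$ is relatively ample for $\Xc_B\to\Xc$. For $a\gg0$, the line bundle $\omega^a\otimes\Ls(\rho)$ is ample on $\Fl(Y')$, which is a finite cover of $\Yc_B$. Hence $Y_B$ is projective. Every $\Ls(\lambda)$ descends to a $\QQ$-line bundle on $Y_B$, so the functional $[Y_B]$ on $S_n$ is defined. It is a positive multiple of $[\Fl(Y')]$. Thus it is nonzero and factors through the line $\bar S_n$.

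By Lemma~\ref{lem-prop}, every proper, $n$-dimensional $Z$ over $\Xc_B$ satisfies $[Z]=(\deg Z)[Y_B]$ for a unique $\deg Z\in\QQ$. If $Z$ maps to $\Yc_B$, this number is the degree of $Z\to Y_B$. So \eqref{eq-specialization} shows that $\deg Z\ge0$ in all cases.

\subsection{Weights of automorphic forms}

\begin{lemma}\label{lem-nondeg}
Let $X$ be projective and integral. If $X\to\Xc$ is flat and surjective, then $X$ is non-degenerate.
\end{lemma}

\begin{proof}
By (H), the boundary of a non-closed stratum has pure codimension one in its closure. Moreover, the intersection of $\omega$ with that closure is a combination of the components of the boundary, with positive coefficients. The unique closed stratum has codimension $d$. So $\omega^d\cap[\Xc]$ is a positive multiple of the closed stratum. Its flat pullback to $X$ is a nonzero effective cycle of codimension $d$, which has positive degree with respect to any ample $H$.
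\end{proof}

\begin{proof}[Proof of \textnormal{Th.~\ref{th-weights}}]
The sections of $\Ls(\lambda)$ on $\Yc_B$ are the $B_L$-eigenfunctions of weight $\lambda$ in $k[G/V]$. The algebra $k[G/V]$ is finitely generated, and so is its subalgebra of invariants under the maximal unipotent subgroup of $B_L$ \cite[\S\S9, 16]{Gro}. Hence $C(\Yc)$ is rational polyhedral. A character $\chi$ of $G$, viewed as a function on $\Omega$, has weight $\chi-\varphi^*\chi$. Therefore
\begin{equation}\label{eq-units}
S_1^W=X^*(G)_{\QQ}\subset C(\Yc).
\end{equation}

We claim that every element of $\Eff_{n-1}(\Yc_B)$ has the form $\lambda'\cap[Y_B]$ with $\lambda'\in C(\Yc)$. It suffices to treat a prime divisor of $Y_B$. Its preimage in $G$ is a divisor stable under the connected group $B_L\ltimes V$. Since $\Pic(G)$ is finite, a multiple of this divisor is the divisor of some $h\in k[G]$. The function $h(\gamma g)/h(g)$ is a unit on $(B_L\ltimes V)\times G$. By Rosenlicht's theorem on units of a product, it depends only on $\gamma$. So $h$ is a section of some $\Ls(\lambda')$ on $\Yc_B$, and it vanishes exactly along the given divisor. This proves the claim.

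Now let $X$ be non-degenerate and let $f$ be a nonzero section of $\Ls(\lambda)$ on $\Fl(X)$. Cut $X$ by general members of a very ample multiple of $H$. We obtain an integral subscheme $X'$ of dimension $d$, such that $(\Ls(\chi)^d\cdot X')\neq0$ and $f$ is nonzero on $Z=\Fl(X')$. Then $[Z]$ is nonzero on $\chi^d\rho^{n-d}$. By \S\ref{sec-degree}, $\deg Z>0$. The divisor of $f$ on $Z$ is effective, so Th.~\ref{th-cycles} gives
\[
(\deg Z)\,\lambda\cap[Y_B]=\lambda\cap[Z]\in\Eff_{n-1}(\Xc_B)=\Eff_{n-1}(\Yc_B).
\]
By the claim, $\lambda\cap[Y_B]=\lambda'\cap[Y_B]$ for some $\lambda'\in C(\Yc)$. The pairing $\bar S_1\times\bar S_{n-1}\to\bar S_n$ is perfect, so $\lambda-\lambda'\in S_1^W$. By \eqref{eq-units}, $\lambda\in C(\Yc)$.

Finally, $Y'$ is non-degenerate because $\omega$ is ample on it. Since $Y'\to\Yc$ is surjective, nonzero sections pull back to nonzero sections. Hence $C(Y')=C(\Yc)$.
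\end{proof}

\subsection{Higher cohomology}

\begin{lemma}\label{lem-asymptotic}
Let $f:Z_1\to Z_2$ be a morphism of proper schemes over a field. Suppose $Z_2$ is integral of dimension $n$ and $\dim Z_1\le n$. Let $e$ be the generic rank of $f_*\Oc_{Z_1}$. Then every line bundle $\Ls$ on $Z_2$ satisfies
\[
h^i(Z_1,f^*\Ls^m)=e\,h^i(Z_2,\Ls^m)+O(m^{n-1}).
\]
\end{lemma}

\begin{proof}
If a coherent sheaf $\mathscr F$ on $Z_2$ has support of dimension less than $n$, then $h^j(\mathscr F\otimes\Ls^m)=O(m^{n-1})$ for all $j$ \cite[Prop.~1.31]{Deb}. This applies to $R^jf_*\Oc_{Z_1}$ for $j>0$, since the generic fiber of $f$ is finite. By the Leray spectral sequence, we may replace the left-hand side by $h^i(f_*\Oc_{Z_1}\otimes\Ls^m)$. The sheaves $f_*\Oc_{Z_1}$ and $\Oc_{Z_2}^e$ are isomorphic on a dense open subset. Extend the graph of an isomorphism to a coherent subsheaf of their direct sum. It maps to each of them with kernel and cokernel supported in dimension less than $n$. The lemma follows.
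\end{proof}

\begin{proof}[Proof of \textnormal{Th.~\ref{th-cohomology}}]
Take $\Zc$ as in Cor.~\ref{cor-flags}, and let $e$ be the degree of $\Zc_\eta\to Z_{k(t)}$. By \eqref{eq-specialization}, the morphism $\Zc_0\to Y_B$ has degree $e\deg Z$. Apply Lemma~\ref{lem-asymptotic} to both morphisms:
\begin{align*}
h^i(\Zc_\eta,\Ls(m\lambda))&=e\,h^i(Z,\Ls(m\lambda))+O(m^{n-1}),\\
h^i(\Zc_0,\Ls(m\lambda))&=e\,(\deg Z)\,h^i(Y_B,\Ls(m\lambda))+O(m^{n-1}).
\end{align*}
By semicontinuity, the first left-hand side is at most the second, for every $m$. This gives the inequality. The case of equality is Lemma~\ref{lem-asymptotic} for $\Fl(Y')\to Y_B$.
\end{proof}

\section{Examples, motivation and open problems}\label{sec-further}

\subsection{A family which splits on no finite cover}\label{sec-nonsplit}
On $\PP^1$, put
\[
\mathscr H=\Oc^2\oplus\Oc(p)\oplus\Oc(-p),\qquad\mathscr F=\Oc(-1)\oplus\Oc(p),\qquad\mathscr C=\Oc(-p^2)\oplus\Oc(p).
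\]
Here $\Oc(-1)\subset\Oc^2$ is the tautological subbundle and $\Oc(-p^2)\subset\Oc^2$ is its pullback under the square of Frobenius. Then $\mathscr C\cong(\mathscr H/\mathscr F)^{(p)}$ and $\mathscr H/\mathscr C\cong\mathscr F^{(p)}$. So $\mathscr H$ is an $F$-zip with Hodge filtration $\mathscr F$ and conjugate filtration $\mathscr C$. The inclusion $\Oc(-1)\subset\Oc^2$ splits on no finite cover, because a trivial bundle on a proper curve has no quotient of negative degree. Thus the degeneration in Cor.~\ref{cor-family} cannot be omitted, even for minuscule $\mu$.

\subsection{Groups of Hilbert type}\label{sec-hilbert}
Let $G=\Res_{\mathbf F_{p^d}/\fp}SL(2)$, and let $\mu$ be the positive coroot in each factor. Then $L=T$, so $\Xc_B=\Xc$ and $Y_B=Y$. Let $e_i$, for $i\in\mathbf Z/d$, be the fundamental weights. Taking second columns identifies $\Omega$ with $(\mathbf A^2\setminus\{0\})^d$. The coordinates $a_i,b_i$ on the $i$th factor have weights
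\[
pe_{i-1}-e_i\qquad\text{and}\qquad pe_{i-1}+e_i .
\]
The $a_i$ are the partial Hasse invariants. So $Y$ is a toric variety. For $d=1$, the stack $\Yc$ is the weighted projective line with weights $p-1$ and $p+1$.

\begin{corollary}\label{cor-hilbert}
Let $(G,\mu)$ be as above.
\begin{enumerate}
\item\label{item-hilbert-cycles} For $0\le m\le d$, the cone $\Eff_m(\Xc)$ is spanned by the classes $\prod_{i\in I}(pe_{i-1}\pm e_i)\cap[Y]$, where $\#I=d-m$ and the signs are arbitrary.
\item\label{item-hilbert-vanishing} Let $X$ be proper and integral of dimension $d$ over $\Xc$. Suppose $\lambda=\sum k_ie_i$ satisfies $\max|k_i|<(p-1)\min|k_i|$, and let $j$ be the number of negative $k_i$. Then $h^i(X,\Ls(m\lambda))=O(m^{d-1})$ for $i\neq j$ and sufficiently divisible $m$.
\end{enumerate}
\end{corollary}

\begin{proof}
On a complete toric variety, every effective cycle is rationally equivalent to an effective sum of orbit closures. So \ref{item-hilbert-cycles} follows from Th.~\ref{th-cycles}.

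Since $T$ is linearly reductive, the cohomology of $\Ls(m\lambda)$ on $Y$ is the part of $H^*(\Omega,\Oc)$ of weight $m\lambda$. It has a basis of monomials $\prod a_i^{r_i}b_i^{s_i}$ such that, for each $i$, the exponents $r_i,s_i$ are both non-negative or both negative. The cohomological degree is the number of $i$ for which $u_i:=r_i+s_i$ is negative. The condition on the weight is
\[
mk_i=pu_{i+1}+(s_i-r_i),\qquad\text{where}\quad|s_i-r_i|\le|u_i| .
\]
Hence $(p-1)\max|u_i|\le m\max|k_i|$, and so $|s_i-r_i|<m|k_i|$ for all $i$. It follows that $u_{i+1}$ has the sign of $k_i$. Thus the cohomology on $Y$ is concentrated in degree $j$. Now apply Th.~\ref{th-cohomology}.
\end{proof}

\begin{rmk}
The classes with only minus signs are those of the closed strata. They do not span the cone in general. Take $d=4$. On the surface $a_1=a_3=0$, put $x=-e_0$ and $y=-e_2$. The two one-dimensional strata in this surface have classes $p^2x+y$ and $x+p^2y$. The curve $b_2=0$ has class $p^2x-y$, in which the second of them occurs with coefficient $-2p^2/(p^4-1)$.
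\end{rmk}

\subsection{Comparison with Griffiths-Schmid manifolds}
A compact Griffiths-Schmid manifold of type $(G,\mu)$ has dimension $d$, and the Chern numbers of its automorphic bundles are proportional to those of the compact dual \cite[\S7]{GS}. By \S\ref{sec-degree}, the same is true of $\Yc$ when $\mu$ is orbitally $p$-close. In this numerical sense $\Yc$ is a characteristic $p$ counterpart of these manifolds, whether or not $\mu$ is minuscule. A Griffiths-Schmid manifold receives period maps directly, but it is usually not algebraic \cite{GRT}. The stack $\Yc$ has a projective coarse space, but it receives the period map of a family only after degeneration.

\subsection{Open problems}
The results above are numerical. They give no Hecke correspondences on $\Yc$, so they do not address the towers or the algebraicity of Hecke eigenvalues discussed in \cite[\S5.3]{GK3}. The bounds are optimal among all complete families of $G$-Zips; we do not claim that they are attained on a given Shimura variety. We end with two questions.

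\begin{question}
Does \textnormal{Th.~\ref{th-cycles}} hold when no orbitally $p$-close cocharacter defines $P$?
\end{question}

The stack $\Yc$ is still proper in that case. The hypothesis enters the proof of Th.~\ref{th-cycles} only through Lemma~\ref{lem-polytope}.

\begin{question}
Is $\Eff_m(\Yc)$ rational polyhedral for all $(G,\mu)$ and all $m$, as it is in \textnormal{Cor.~\ref{cor-hilbert}}?
\end{question}

\end{document}
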